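\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\area}{area}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}

\title[An exact escape length and a pentagonal worm cover]{Sharp Support
Calibrations for Moser's Worm Problem: An Exact Triangular Escape Length and a
Pentagonal Cover without Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Deng proved that every escape path from a certain isosceles triangle $T$ has
length at least $0.9671624\ldots$. It follows that a convex set of area
$0.2578835\ldots$ covers every unit arc by translations and rotations. We
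improve both statements. For an interval of apex angles $\delta$ we solve
Bellman's lost-in-a-forest problem exactly. For Deng's triangle the answer is
\[
 E(T)=4\cos\frac\delta2\Bigl(\sin\Bigl(\frac{3\delta}2-\frac\pi6\Bigr)
 +\frac\pi6-\delta\Bigr)=0.9671697\ldots,
\]
attained by a convex path made of five segments and two circular arcs. We
deduce that the smallest isosceles cover with apex angle at most $60\dg$ has
area $0.257878\ldots$. We then show that a symmetric convex pentagon of area
\[
 0.253874\ldots
\]
covers every unit arc by translations and rotations. To our knowledge this is
the smallest known cover, convex or not, that needs no reflections. Keller's
smaller bound $0.24633\ldots$ allows reflections and is not improved here. The
proofs use no computer-generated certificate.
\end{abstract}
\maketitle

\textbf{2020 Mathematics Subject Classification.} 52A40, 52C15, 49Q10.

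\textbf{Keywords.} Moser's worm problem, Bellman's lost-in-a-forest problem,
universal cover, support function, calibration.

\section{Introduction}

Moser's worm problem asks how small a planar region can be if it must hold a
copy of every arc of length one. The word ``copy'' is used in two senses. We
write $M$ and $M_{\rm conv}$ for the infimal areas of general and of convex
covers when all isometries are allowed. We write $M^+$ and $M^+_{\rm conv}$ when
the arc may only be translated and rotated. Thus $M\le M^+\le M^+_{\rm conv}$
and $M_{\rm conv}\le M^+_{\rm conv}$. A cover with an axis of symmetry is a
cover in both senses.

Norwood and Poole \cite{NP} found a nonconvex cover of area $0.260437$ using
translations and rotations, and Ploymaklam and Wichiramala \cite{PlW} lowered
this area to $0.26007$. Panraksa and Wichiramala \cite{PW} proved that the
$30\dg$ unit sector, of area $\pi/12$, is a cover. When reflections are allowed,
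the best bounds known to us are Keller's computer-assisted
$0.239\le M_{\rm conv}\le0.24633\ldots$ \cite{Keller}. Without reflections, the
best upper bound known to us is the following result of Deng \cite{Deng}.

For a convex body $K$, let $E(K)$ be the infimal length of an \emph{escape
path}, that is, an arc which no translation and rotation moves into the interior
of $K$. Finding $E(K)$ is Bellman's lost-in-a-forest problem \cite{FW}. Let
$T_\delta$ be the isosceles triangle with unit legs and apex angle $\delta$. For
the triangle $T$ given by $\tan(\delta/2)=197/766$, Deng proved
\[
 E(T)\ge0.9671624\ldots,\qquad\text{hence}\qquad
 M^+_{\rm conv}\le0.2578835\ldots .
\]
His proof checks several thousand contact orders by computer. It leaves $E(T)$
undetermined, although he records the value given by a three-segment zigzag.
Exact answers for isosceles triangles were known for base angles between $45\dg$
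and $60\dg$ \cite{CM,Mov} and for the golden gnomon \cite{TD}. Gibbs
\cite{Gibbs} studied the whole family numerically.

We first make Deng's lower bound sharp. Put
\begin{equation}\label{eq:AZ}
 \begin{aligned}
 A(\delta)&=4\cos\frac\delta2\Bigl(\sin\Bigl(\frac{3\delta}2-\frac\pi6\Bigr)
 +\frac\pi6-\delta\Bigr),\\
 Z(\delta)&=\frac{3\sin\delta}{\sqrt{5-2\sqrt{4-9\sin^2\delta}}}.
 \end{aligned}
\end{equation}
Theorem~\ref{thm:bellman} states that
\[
 E(T_\delta)=\min\{A(\delta),Z(\delta)\}
 \qquad\text{for }\ 28.5\dg\le\delta\le\delta_1:=2\arcsin\tfrac14=28.955\ldots\dg .
\]
For Deng's triangle the smaller value is $A(\delta)=0.9671697\ldots$. It belongs
to a convex path with two circular pieces, so the zigzag is not optimal there.
Corollary~\ref{cor:iso} then identifies the smallest isosceles cover with apex
angle at most $60\dg$. Its area is $0.257878\ldots$. In particular, the
numerical candidate $0.257856$ of Gibbs, quoted in \cite{Deng}, is not attained.

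A substantial gain in area therefore needs another shape. Let $\Pi$ be the
pentagon
\begin{equation}\label{eq:pentagon}
 y\ge0,\qquad |x|+1.094\,y\le0.5328,\qquad |x|+1.85\,y\le0.8163 .
\end{equation}
Theorem~\ref{thm:pentagon} states that $\Pi$ covers every unit arc, and so
\[
 M^+\le M^+_{\rm conv}\le\area(\Pi)=0.253874\ldots .
\]

Our main tool is the ledger of balanced support inequalities of Temerev and
Doria \cite{TD}, also used in \cite{Deng,Keller,PW2}. For the triangle we apply
it to the two supporting wedges of Panraksa and Wichiramala \cite{PW}, and this
replaces Deng's computer enumeration. Our sharp calibration comes from Deng's
four-source measure by spreading two of its atoms over intervals. The pentagon
is an obtuse isosceles triangle with its apex clipped; Johnson, Poole and Wetzel
\cite{JPW} used a clipped triangle to cover convex arcs.

Section~\ref{sec:tools} collects the tools. Sections~\ref{sec:wedges} and
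\ref{sec:calibration} prove the lower bound for $E(T_\delta)$, and
Section~\ref{sec:paths} constructs the paths that attain it.
Section~\ref{sec:triangles} states the theorems for triangles.
Section~\ref{sec:pentagon}, which depends only on Section~\ref{sec:tools},
treats the pentagon.

\section{Bellman--Moser duality and support ledgers}\label{sec:tools}

\subsection{Scaling and the support criterion}

Write $u(\theta)=(\cos\theta,\sin\theta)$ and $h_X(w)=\max_{x\in X}x\cdot w$.
Angles are measured in radians, with $1\dg=\pi/180$. Throughout,
\[
 \eta=\delta/2,\qquad \rho=\sin\delta,\qquad \eps=2\sin\eta .
\]
So $T_\delta$ has base $\eps$ and area $\rho/2$, and $\rho=\eps\cos\eta$. We use
two elementary facts from \cite[Section~2]{Deng}. First, the smallest cover
similar to $T_\delta$ is $T_\delta/E(T_\delta)$, and its area is
\[
 Q(\delta):=\frac{\rho}{2E(T_\delta)^2}.
\]
Second, an arc with convex hull $X$ escapes $T_\delta$ if and only if, for all
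$\theta$,
\begin{equation}\label{eq:Phi}
 \Phi_X(\theta):=\eps h_X(u(\theta))+h_X(u(\theta+90\dg+\eta))
 +h_X(u(\theta-90\dg-\eta))\ge\rho .
\end{equation}
The three weighted normals in \eqref{eq:Phi} sum to zero.

If $X$ is a polygon, call $\theta$ a \emph{breakpoint} when one of these normals
is an outer normal of a side of $X$. Between breakpoints $\Phi_X$ is a positive
sinusoid and hence concave. Its minimum on a closed interval is therefore taken
at an endpoint or a breakpoint.

\subsection{Reduction to polygons}

Polygons will be convex with nonempty interior. Let $\ell(X)$ be the length of a
shortest path through all vertices of $X$.

\begin{lemma}\label{lem:reduce}
\textup{(a)} Let $\delta\le60\dg$ and $C\le1$. If $\ell(X)\ge C$ for every
polygon satisfying \eqref{eq:Phi}, then $E(T_\delta)\ge C$.

\textup{(b)} Let $K$ be compact and convex. If $K$ contains a unit segment and a
congruent copy of every polygon with $\ell(X)\le1$, then it contains a congruent
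copy of every unit arc.
\end{lemma}

\begin{proof}
The hull of an arc is a Hausdorff limit of hulls $X_n$ of finite subsets of the
arc, and $\ell(X_n)$ is at most the length of the arc. In (a), dilates of $X_n$
by factors tending to one satisfy \eqref{eq:Phi}. A segment satisfying
\eqref{eq:Phi} has length at least one, so degenerate $X_n$ cause no difficulty.
In (b), pass to a convergent subsequence of the isometries placing $X_n$ in $K$.
\end{proof}

Fix a polygon $X$ and a shortest path $V_0,\dots,V_n$ through its vertices. The
words ``before'' and ``after'' refer to this path. Let $I_k$ be the set of outer
unit normals of $X$ at $V_0,\dots,V_k$, and let $J_k$ be the corresponding set
for $V_k,\dots,V_n$. The next lemma is a form of the $\Lambda$-property
\cite{CM,AWW,PW}; see also \cite[Section~3]{Deng}.

\begin{lemma}[Visiting order]\label{lem:order}
For $k<n$, the sets $I_k$ and $J_{k+1}$ are complementary closed arcs of the
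unit circle with the same endpoints. For $0<k<n$, the arc $I_k$ arises from
$I_{k-1}$ by moving exactly one endpoint. The other endpoint is the outer normal
of a side $FG$ of $X$, with $F$ before $V_k$ and $G$ after $V_k$.
\end{lemma}

\begin{proof}
No two links cross, since otherwise reversing the part between them would
shorten the path. Suppose that $V_0,\dots,V_k$ form a block of consecutive
vertices of $X$. If $V_{k+1}$ were not adjacent to this block, there would be
unvisited vertices on both sides of $V_kV_{k+1}$, and a later link would cross
it. So the visited vertices always form a block. The endpoints of $I_k$ are the
normals of the two sides joining this block to the unvisited vertices, and the
assertions follow.
\end{proof}

\subsection{The ledger}

A \emph{mass} is a vector $w$ placed at a vertex where $x\cdot w$ is maximal on
$X$. A mass normal to a side may be divided between the ends of that side. The
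\emph{state} on the link $V_kV_{k+1}$ is the sum $R_k$ of the masses placed after
$V_k$.

\begin{lemma}[Ledger \cite{TD,Deng}]\label{lem:ledger}
If the masses $w_j$ sum to zero and all states have norm at most $R$, then
$\sum_jh_X(w_j)\le R\,\ell(X)$. The same holds for continuous distributions of
mass.
\end{lemma}

\begin{proof}
Summation by parts gives $\sum_jh_X(w_j)=\sum_kR_k\cdot(V_{k+1}-V_k)$.
\end{proof}

We often use the lemma in the following situation. A side $FG$, the
\emph{floor}, has outer normal $f=(0,-1)$. There are indices $k_1\le k_2$, with
$F$ before $V_{k_1}$ and $G$ after $V_{k_2}$. There are also arcs $N_1$ and
$N_2$, leaving $f$ to the left and to the right, such that
\begin{equation}\label{eq:ends}
 I_{k_1-1}\subset N_1\subset I_{k_1},\qquad
 J_{k_2+1}\subset N_2\subset J_{k_2}.
\end{equation}
A \emph{left mass} has its direction in $N_1$ and is placed at its first
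supporting vertex. A \emph{right mass} has its direction in $N_2$ and is placed
at its last supporting vertex. Mass in direction $f$ is divided into a left part
at $F$ and a right part at $G$. A \emph{run} is a set of left masses, or of
right masses, that are consecutive in angular order. By Lemma~\ref{lem:order},
every state before $V_{k_1}$ or after $V_{k_2}$ is, up to sign, the sum of a run.

\section{High-angle geometry: two supporting wedges}\label{sec:wedges}

In this section and the next, $28.5\dg\le\delta\le\delta_1$ and $X$ is a polygon
satisfying \eqref{eq:Phi}. Define $v>0$ and $R>0$ by
\begin{equation}\label{eq:v}
 v+\sqrt{3+4v^2}=\frac1\rho,\qquad
 R^2=4\rho^2(1+v^2)=\rho^2+(1-\rho v)^2 .
\end{equation}
Then $v=(\sqrt{4-9\rho^2}-1)/(3\rho)$ and $Z(\delta)=(1+v^2)^{-1/2}=2\rho/R$.
Since $1/\rho=\tan\eta+\cot\delta$, the inequality $v\ge\tan\eta$ is equivalent
to $4\sec^2\eta\le\rho^{-2}$, that is, to $\sin\eta\le1/4$. Hence
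\begin{equation}\label{eq:altitude}
 Z(\delta)\le\cos\eta,\qquad R\ge2\eps .
\end{equation}

Suppose that $I_0$ or $J_n$ has length at least $\pi-\delta$. Then both unit
normals in \eqref{eq:Phi} can be placed at one end of the path. This gives
$\rho\le\eps\,\ell(X)$, so $\ell(X)\ge\cos\eta\ge Z(\delta)$. From now on we
exclude this case.

Let $k_1$ be the first index with $|I_{k_1}|\ge\pi-\delta$, and let $k_2$ be the
last index with $|J_{k_2}|\ge\pi-\delta$. Since $|J_{k_1}|>\pi+\delta$, we have
$0<k_1\le k_2<n$. Put $P_i=V_{k_i}$. Lemma~\ref{lem:order} gives arcs $N_i$ of
length $\pi-\delta$ satisfying \eqref{eq:ends}. One endpoint $w_i$ of $N_i$ is a
normal at $P_i$. The other endpoint $f_i$ is the normal of a side $F_iG_i$. The
vertices occur in the orders $F_1,P_1,G_1$ and $G_2,P_2,F_2$.

\begin{proposition}[Distinct floors]\label{prop:distinct}
If $f_1\ne f_2$, then $\ell(X)\ge Z(\delta)$.
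\end{proposition}

\begin{proof}
If $G_2$ came before $P_1$, then $f_2$ would be an endpoint of both $I_{k_1-1}$
and $I_{k_1}$, and so $f_2=f_1$. Thus $G_2$ is not before $P_1$. Likewise $G_1$
is not after $P_2$. In particular $k_1<k_2$, so $N_1$ and $N_2$ do not overlap.

Define the unit vector $e_i$ by $f_i+w_i+\eps e_i=0$; thus $-e_i$ is the
midpoint of $N_i$. The angle between $e_1$ and $-e_2$ is at most $\delta$.
Therefore $e_2\in N_1$ and $e_1\in N_2$. In coordinates with $f_1=(0,-1)$ and
$e_1=u(\eta)$, write $-e_2=u(\eta+\omega_1)$. Define $\omega_2$ in the same way
with the indices exchanged. Then $|\omega_i|\le\delta$. Put
\[
 q=2\sin^2\eta,\qquad Y=1-q-\rho v,\qquad p=\frac{\rho Y}{Y+q},\qquad
 m_i=q+\rho v+p\sin\omega_i .
\]
In our range,
\[
 0.477<\rho<0.485,\quad 0.121<q\le0.125,\quad 0.123<\rho v<0.135,\quad
 0<\rho-p<0.071 .
\]
In particular $0<m_i<1$.

Place $(1-m_i)f_i$ at $F_i$, $w_i$ at $P_i$, and $m_if_i$ at $G_i$. Place
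$\eps e_2$ no later than $P_1$, and $\eps e_1$ no earlier than $P_2$. By
\eqref{eq:Phi} the support sum is at least $2\rho$. It remains to bound the
states by $R$. Write $\omega=\omega_1$ and $B=\eps(e_1-e_2)$.

Before $P_1$, a nonzero state is $(0,1-m_1)$, or $\eps u(\eta+\omega)$, or their
sum. Since $\eps\sin(\eta+\omega)\le q+\rho\sin\omega$ and $\eps^2=\rho^2+q^2$,
the squared norm of the sum is at most
\[
 \eps^2+(Y-p\sin\omega)^2+2(Y-p\sin\omega)(q+\rho\sin\omega)
 =R^2-p(2\rho-p)\sin^2\omega\le R^2 .
\]
The second summand has norm $\eps<R$. For the first, $p<0.43$ gives
$1-m_1<0.97<2\eps\le R$.

After $P_1$ but before $G_1$ and $G_2$, the state is $B-(0,m_1)$. Its first
coordinate lies in $[0,1.97\eps]$. Its second coordinate is
$q\cos\omega-\rho v+(\rho-p)\sin\omega$, which has modulus less than $0.07$. So
its norm is less than $2\eps$. The same estimates apply at the other end of the
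path.

Only the state between $G_1$ and $G_2$ is left. If $G_1$ comes first, this state
is $B$, and $\|B\|\le2\eps\le R$. If $G_2$ comes first, it is $B+m_1f_1-m_2f_2$.
On such a link $f_1$ and $f_2$ are the two endpoints of $I_k$, with
$N_1\subset I_k$ and $N_2\subset J_{k+1}$. Hence $N_1$ and $N_2$ leave $f_1$ and
$f_2$ in the same rotational sense. It follows that $f_2=u(90\dg+\omega)$ and
$\omega_2=-\omega$. After a rotation through $-\omega/2$ the state becomes
\[
 \cos\frac\omega2\,\Bigl(2\rho-4p\sin^2\frac\omega2,\ -2\rho v\Bigr),
\]
whose norm is at most $R$. Lemma~\ref{lem:ledger} gives $\ell(X)\ge2\rho/R$.
\end{proof}

\section{Exact continuous calibration}\label{sec:calibration}

Put $\gamma=\pi/6-\delta$ and $\lambda=\sin(\eta-\gamma)/\sin\eta$. Then
$A(\delta)=4\cos\eta\,(\sin(\eta-\gamma)+\gamma)$.

\begin{proposition}[Common floor]\label{prop:common}
If $f_1=f_2$, then $\ell(X)\ge A(\delta)$.
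\end{proposition}

\begin{proof}
Choose coordinates as in \eqref{eq:ends}. Integrate \eqref{eq:Phi} against the
measure with an atom $\lambda$ at $\theta=\eta$ and density $1/\eps$ on
$[\delta-\gamma,\delta+\gamma]$. Add the integral against its mirror image under
$\theta\mapsto\pi-\theta$. The support sum is at least
$2\rho(\lambda+2\gamma/\eps)=A(\delta)$.

Divide the floor mass equally. The right masses, in angular order, are
\begin{align*}
 \mathbf m_1&=\lambda u(-90\dg),&
 \mathbf m_2&=u(\theta-\eta-90\dg)\,d\theta/\eps,&
 \mathbf m_3&=\lambda\eps\,u(\eta),\\
 \mathbf m_4&=u(\theta)\,d\theta,&
 \mathbf m_5&=u(90\dg-\eta-\theta)\,d\theta/\eps,&
 \mathbf m_6&=\lambda u(90\dg-\delta),
\end{align*}
where $\theta\in[\delta-\gamma,\delta+\gamma]$. The left masses are their mirror
images. We show that all states have norm at most one.

Consider first the runs starting with $\mathbf m_1$. The mass $\mathbf m_2$
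integrates to $(\sin\gamma/\sin\eta)\,u(\eta-90\dg)$, and
$\mathbf m_1+\mathbf m_3=\lambda u(\delta-90\dg)$. We use the identity
\[
 \sin(\eta-\gamma)\,u(\alpha)+\sin\gamma\,u(\alpha\pm\eta)
 =\sin\eta\,u(\alpha\pm\gamma).
\]
It shows that the sum through $\mathbf m_2$ is $u(\gamma-90\dg)$ and the sum
through $\mathbf m_3$ is $u(\delta-\gamma-90\dg)$. Sums ending before the end of
$\mathbf m_2$ are shorter, because the vectors involved make acute angles with
one another. A sum ending at the parameter $\theta$ of $\mathbf m_4$ equals
$u(\theta-90\dg)$, and the last of these is $u(-60\dg)$. A sum ending in
$\mathbf m_5$ is $u(-60\dg)+z$, where $\|z\|\le2\gamma/\eps<0.11$ and $z$ makes
an angle of at least $105\dg$ with $u(-60\dg)$. It too has norm at most one.

The sum of all right masses is the state between $P_1$ and $P_2$. It is
horizontal by symmetry. Its first coordinate is
\[
 2\lambda\rho+\frac{2\sin\gamma\sin3\eta}{\sin\eta}
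 =\frac{2\sin2\eta\sin(3\eta-30\dg)+2\sin(30\dg-2\eta)\sin3\eta}{\sin\eta}=1 .
\]

Finally, $|J_{k_2+1}|<\pi-\delta$, so $\mathbf m_6$ sits at $P_2$ and occurs in
no later state. The remaining runs therefore use only
$\mathbf m_2,\dots,\mathbf m_5$. These have total mass
$\lambda\eps+(2+\eps)2\gamma/\eps<1$. Lemma~\ref{lem:ledger} completes the proof.
\end{proof}

\section{The extremal paths}\label{sec:paths}

\subsection{The arch}

Let $X_0$ be the trapezoid with vertices $B_\pm=(\pm g,0)$ and
$P_\pm=(\pm t,H)$. Let $u(\theta_0)$ be the outer normal of the side $B_+P_+$.
Placing the second normal of \eqref{eq:Phi} at $P_-$ and the other two at $B_+$
gives
\begin{equation}\label{eq:diagonal}
 \Phi_{X_0}(\theta)\ge(t+g)\sin(\theta+\eta)+H\cos(\theta+\eta).
\end{equation}
By symmetry only $|\theta|\le90\dg$ needs to be considered.

\begin{lemma}\label{lem:trapezoid}
Let $27.2\dg\le\delta\le29\dg$ and $27\dg\le\theta_0\le30\dg$. Suppose that
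$g\ge\sin\eta$, $t\ge0.055\rho$ and $H\ge0.81\rho$. Then $\Phi_{X_0}\ge\rho$ at
every breakpoint in $[-90\dg,90\dg]$, except possibly at $\eta$ and $\theta_0$.
\end{lemma}

\begin{proof}
The other breakpoints, with lower bounds obtained by evaluating at vertices, are
as follows.
\[
\begin{array}{c|c}
 \theta&\text{lower bound for }\Phi_{X_0}(\theta)\\ \hline
 \pm90\dg&2g\cos\eta\\
 \theta_0-90\dg-\eta&2g\cos(\theta_0-\delta)\\
 -\eta&H+2g\rho\\
 90\dg-\eta-\theta_0&g\cos\theta_0+g\cos(\theta_0+\delta)
   +\eps t\sin(\theta_0+\eta)+\eps H\cos(\theta_0+\eta)
\end{array}
\]
The first three are at least $\rho$. The last one, divided by $\rho$, is at
least $0.514\cdot1.395+0.470\cdot0.618>1$ when $\delta\le28\dg$. When
$\delta\ge28\dg$ it is at least $0.515\cdot1.381+0.483\cdot0.613>1$.
\end{proof}

\begin{proposition}\label{prop:arch}
For $28.5\dg\le\delta\le\delta_1$ there is an escape path of length $A(\delta)$
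made of five segments and two circular arcs of radius $\cos\eta$.
\end{proposition}

\begin{proof}
Put $x=(\eta-\gamma)/2$ and $d=\rho/\cos x$, and define $X_0$ by
\[
 t=\frac4{\sqrt3}\cos\eta\sin^2x,\qquad
 t+g=d\sin(\delta+x),\qquad H=d\cos(\delta+x).
\]
For a point $W$ let
\[
 \Psi_W(\theta)=\eps W\cdot u(\theta)+P_-\cdot u(\theta+90\dg+\eta)
 +B_+\cdot u(\theta-90\dg-\eta).
\]
There is a unique point $O$ such that $\Psi_W(\theta)=\eps(W-O)\cdot u(\theta)$
for all $W$ and $\theta$. Since the three weighted normals sum to zero,
\[
 \Psi_{B_+}(\theta)=d\cos(\theta-\eta-x),\qquad
 \Psi_{P_+}(\theta)=d\cos(\theta-3\eta-x)+2\eps t\cos\theta .
\]
Let $\theta_1=\delta-\gamma=\eta+2x$ and $\theta_2=30\dg=3\eta-2x$. Then
$\Psi_{B_+}(\theta_1)=\rho$. Also $\Psi_{P_+}(\theta_2)=\rho$, because
$\cos3x=\cos x\,(1-4\sin^2x)$. Taking the derivatives at these two angles as
well, we find
\begin{align*}
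 B_+&=O+\cos\eta\,u(\theta_1)-\frac{d\sin x}\eps\,u(\theta_1+90\dg),\\
 P_+&=O+\cos\eta\,u(\theta_2)
 +\Bigl(\frac{d\sin3x}\eps-t\Bigr)u(\theta_2+90\dg).
\end{align*}
The last coefficient is positive. So we can travel from $B_+$ along a tangent to
the circle of radius $\cos\eta$ about $O$, follow the circle from $\theta_1$ to
$\theta_2$, and continue along a tangent to $P_+$. We complete the path by the
segment $P_+P_-$ and the mirror image of these three pieces. Its length is
\[
 2\Bigl(\frac d\eps(\sin x+\sin3x)+2\gamma\cos\eta\Bigr)
 =4\cos\eta\,(\sin2x+\gamma)=A(\delta).
\]

For $\theta\in[\theta_1,\theta_2]$, the point $W=O+\cos\eta\,u(\theta)$ lies on
the path and $\Psi_W(\theta)=\rho$. Hence \eqref{eq:Phi} holds there. For the
other angles we use the inscribed trapezoid $X_0$. We have $\Phi_{X_0}\ge\rho$ at
$\theta_1$ and $\theta_2$, and also at $\eta$, since $\Psi_{B_+}(\eta)=\rho$.
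Moreover $\theta_0\in[\theta_1,\theta_2]\subset[27\dg,30\dg]$. It therefore
suffices to check the hypotheses of Lemma~\ref{lem:trapezoid}.

Here $6.375\dg\le x<6.72\dg$. This gives $t/\rho>0.056$ and
$H/\rho=\cos\delta-\sin\delta\tan x>0.817$. Finally,
\[
 \frac g\rho=\sin\delta+\cos\delta\tan x-\frac{2\sin^2x}{\sqrt3\sin\eta}.
\]
The derivative of this expression in $\delta$ is at least
$\frac74\cos\delta-\sin\delta\tan x-\frac{\sqrt3}2>0$. Its value at $28.5\dg$
exceeds $0.517$, whereas $\sin\eta/\rho\le2/\sqrt{15}<0.517$. Thus
$g\ge\sin\eta$.
\end{proof}

\subsection{The zigzag}

The quotient $\rho/(2Z(\delta)^2)$ is the value recorded in
\cite[Section~8]{Deng}. We verify that a path of this length escapes.

\begin{proposition}\label{prop:zigzag}
For $28.5\dg\le\delta\le31.1\dg$ there is a three-segment escape path of length
$Z(\delta)$.
\end{proposition}

\begin{proof}
Define $v$ by \eqref{eq:v}, so that $0.17<v<0.278$. Put
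\[
 \tan\varphi=\sqrt{3+4v^2},\qquad z=\frac1{1+v\tan\varphi},\qquad H=\rho(1-z).
\]
Then $60\dg<\varphi<62\dg$, $z>0.66$ and $z=H(\cot\varphi+1/v)$. The path with
vertices
\[
 (0,0),\quad(H\cot\varphi,H),\quad(z,0),\quad(z+H\cot\varphi,H)
\]
has length $\sqrt{1+v^2}\,H(4\cot\varphi+1/v)$. This equals $Z(\delta)$, because
\[
 (1+v^2)H(4\cot\varphi+1/v)=H(\tan\varphi+v)+z=1 .
\]

The hull is a parallelogram, so $\Phi$ is the sum of the values for its two
generating segments. For a segment with vector $e$, that value is the largest of
the numbers $|e\cdot w|$, where $w$ runs over the three weighted normals. At a
breakpoint, a generating segment is parallel to a side of the triangle. If the
long segment is parallel to a leg, then $\Phi\ge z\rho+H=\rho$. If it is parallel
to the base, then $\Phi\ge z\cos\eta>\rho$. If the short segment is parallel to a
leg, then $\Phi\ge z\sin\varphi>\rho$. If it is parallel to the base, then
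$\Phi\ge z\cos(\varphi-\eta)+H\cos\eta/\sin\varphi>z\rho+H=\rho$.
\end{proof}

\section{Exact Bellman and Moser theorems for triangles}\label{sec:triangles}

\begin{theorem}[Exact escape length]\label{thm:bellman}
If $28.5\dg\le\delta\le2\arcsin\frac14$, then
\[
 E(T_\delta)=\min\{A(\delta),Z(\delta)\}.
\]
For $\tan(\delta/2)=197/766$ this equals $A(\delta)=0.9671697\ldots$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:reduce}(a) and
Sections~\ref{sec:wedges} and~\ref{sec:calibration}. The upper bound follows
from Propositions~\ref{prop:arch} and~\ref{prop:zigzag}. For the particular
triangle, $\delta=28.84555\ldots\dg$ and
$Z(\delta)=0.967173\ldots>A(\delta)$.
\end{proof}

\begin{corollary}[The best high-angle isosceles cover]\label{cor:iso}
The equation $A(\delta)=Z(\delta)$ has exactly one solution $\delta_*$ in
$[28.5\dg,\delta_1]$. Among isosceles triangles with apex angle at most $60\dg$,
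the unique cover of least area is $T_{\delta_*}/A(\delta_*)$. Its area is
$0.257878\ldots$.
\end{corollary}

\begin{proof}
Put $Q_A=\rho/(2A^2)$ and $Q_Z=\rho/(2Z^2)$. On $[28.5\dg,\delta_1]$ we have
$A<1$ and $dA/d\eta>3$, while $2\cot\delta<4$. Hence $Q_A$ is strictly
decreasing there. Next, $Q_Z=(1+v^2)/(2\sigma)$ with $\sigma=v+\sqrt{3+4v^2}$.
For $0.17<v<0.278$ we have $2v\sigma<1.2<d\sigma/dv$. So $Q_Z$ decreases with
$v$, and it increases strictly with $\delta$ on $[28.5\dg,31.1\dg]$.

We have $A<Z$ at $28.5\dg$ and $A>Z$ at $\delta_1$. This gives $\delta_*$, and
shows that it is the only minimizer of $Q$ on $[28.5\dg,31.1\dg]$. At
$\delta=28.8457\dg$ both $Q_A$ and $Q_Z$ equal $0.257878\ldots$, and
$Q(\delta_*)$ lies between them. It remains to show that $Q>0.258$ for all other
angles.

If $31.1\dg\le\delta\le60\dg$, the unit segment escapes, so
$Q\ge\rho/2>0.258$.

If $\delta\le20\dg$, take two sides of an equilateral triangle of height $\rho$.
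This path escapes because $T_\delta$ lies in a strip of width $\rho$. Thus
$Q\ge3/(32\rho)>0.27$.

If $20\dg\le\delta\le27.2\dg$, take two sides of an equilateral triangle of side
$\eps$. At its breakpoints $\Phi$ is at least $\eps\cos\eta=\rho$ or at least
$\eps\sin(60\dg+\delta)\ge\rho$. Thus $Q\ge\cot\eta/16>0.258$.

If $27.2\dg\le\delta\le28.5\dg$, take the three upper sides of the trapezoid with
\[
 (g,t,H)=\kappa\eps\Bigl(\frac12,\frac{13}{170},\frac{27}{34}\Bigr),
\]
where $\kappa=1.003$ for $\delta<28\dg$ and $\kappa=1$ otherwise. Here
$\tan\theta_0=8/15$, and Lemma~\ref{lem:trapezoid} applies. By
\eqref{eq:diagonal},
\begin{align*}
 \Phi_{X_0}(\eta)&\ge\kappa\eps(0.5764\sin\delta+0.7941\cos\delta)\ge\rho,\\
 \Phi_{X_0}(\theta_0)&\ge\rho(0.971+0.134\tan\eta)\ge\rho .
\end{align*}
By monotonicity these need checking only at $27.2\dg$ and $28\dg$. So the path
escapes. Its length is $166\kappa\eps/85$, which gives
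$Q\ge(85/332)^2\kappa^{-2}\cot\eta>0.258$.
\end{proof}

\section{A pentagonal universal cover}\label{sec:pentagon}

Write \eqref{eq:pentagon} as $y\ge0$ and $|x|+s_iy\le c_i$ for $i=1,2$, where
\[
 s_1=a=1.094,\qquad c_1=0.5328,\qquad s_2=1.85,\qquad c_2=0.8163 .
\]
The vertices of $\Pi$ are $(\pm0.5328,0)$, $(\pm0.12255,0.375)$ and
$(0,c_2/s_2)$. Put $D_{ij}=(c_i+c_j)/(s_i+s_j)$, so that
\[
 D_{11}>0.487020,\qquad D_{12}>0.458254,\qquad D_{22}>0.441243 .
\]
In this section $X$ is a polygon with no congruent copy in $\Pi$, and $h=h_X$.
We shall prove that $\ell(X)>1$.

\subsection{Support inequalities and the strip}

\begin{lemma}\label{lem:violation}
For every orthonormal pair $e,n$ there are $i,j\in\{1,2\}$ with
\begin{equation}\label{eq:violation}
 h(-e+s_in)+h(e+s_jn)+(s_i+s_j)h(-n)>c_i+c_j .
\end{equation}
If the width of $X$ in direction $n$ is at most $3/8$, one can take $i=j=1$.
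\end{lemma}

\begin{proof}
Use $e,n$ as axes and translate so that $h(-n)=0$. Then $X+xe\subset\Pi$ exactly
when $h(-e+s_in)-c_i\le x\le c_j-h(e+s_jn)$ for all $i,j$. By assumption no such
$x$ exists. Up to height $3/8$ the inequalities of index $2$ are redundant.
\end{proof}

We call \eqref{eq:violation} a \emph{violation of type} $(i,j)$.

Apply Lemma~\ref{lem:order} at the first index $k$ with $|I_k|\ge\pi$. After an
isometry we are in the situation \eqref{eq:ends}, with $k_1=k_2=k$ and with
$N_1,N_2$ the left and right half-circles. The floor $FG$ lies on $y=0$, and
$P=V_k$ is a highest vertex, at height $H$. This situation is preserved by
reflecting in a vertical line and reversing the path.

Call the right end \emph{$i$-outer} if $(1,s_i)$ is an outer normal at some
vertex after $G$, and \emph{$i$-inner} otherwise. For the left end use $(-1,s_i)$
and the vertices before $F$. The runs that occur as states obey two rules. At an
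$i$-inner end, a run containing the mass of direction $(\pm1,s_i)$ contains the
floor mass. At an $i$-outer end, a run containing the floor mass contains the
mass of direction $(\pm1,s_i)$.

\begin{lemma}\label{lem:inner}
If $H>3/8$ and an end is $2$-outer, then $\ell(X)>1$.
\end{lemma}

\begin{proof}
Say that $(1,s_2)$ is a normal at a vertex $W$ after $G$. Let $P'$ be the mirror
image of $P$ in the floor. The path from $P$ through $G$ to $W$ has length at
least
\[
 \|W-P'\|\ge\frac{(1,s_2)\cdot(P-P')}{\sqrt{1+s_2^2}}>1.75H .
\]
The path from $F$ to $P$ has length at least $H$, and $2.75H>1$.
\end{proof}

Fix a violation for $e=(1,0)$ and $n=(0,1)$, of type $(1,1)$ if $H\le3/8$. We
call it the \emph{main violation} and denote its type by $(i,j)$.

\subsection{Two inner ends}

\begin{proposition}\label{prop:inner}
If the left end is $i$-inner and the right end is $j$-inner, then $\ell(X)>1$.
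\end{proposition}

\begin{proof}
By symmetry let $i\le j$, and take the unit vector $(S,C)$ from row $(i,j)$ of
Table~\ref{tab:inner}. We try to lay $X$ on each of its flanks.
Lemma~\ref{lem:violation}, with $n=(S,-C)$ and $e=(C,S)$, gives a violation with
masses $-e+sn$, $e+\tilde sn$ and $-(s+\tilde s)n$, where
$s,\tilde s\in\{s_1,s_2\}$. Its unordered type selects a column, and so a pair
$(Y,\mu)$. Let $D$ be the number $D_{11}$, $D_{12}$ or $D_{22}$ of that column.
The mirror image of this frame selects $(Y',\mu')$ and $D'$ in the same way.

\begin{table}[ht]
\caption{The pairs $(Y,\mu)$.}\label{tab:inner}
\begin{tabular}{ccccc}
\toprule
$(i,j)$&$(S,C)$&type $\{1,1\}$&type $\{1,2\}$&type $\{2,2\}$\\
\midrule
$(1,1)$&$(1,0)$&$(0.9703,0.0565)$&$(0.9775,0.053)$&$(0.981,0.051)$\\
$(1,2)$&$(60,11)/61$&$(0.899,0.181)$&$(0.914,0.1773)$&$(0.926,0.1718)$\\
$(2,2)$&$(12,5)/13$&$(0.81,0.2967)$&$(0.826,0.2967)$&$(0.8366,0.2967)$\\
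\bottomrule
\end{tabular}
\end{table}

Give the first of these two violations the weight $\beta=\mu/(s+\tilde s)$, and
weight the second in the same way using $\mu'$. Give the main violation the
weight $w=(Y+Y')/(s_i+s_j)$, and divide its floor mass into $Y'$ at $F$ and $Y$
at $G$. Every entry of the table satisfies $YD_{ij}+\mu D>1/2$. Hence the support
sum exceeds one.

The right masses are
\[
 (0,-Y),\qquad\beta(-e+sn),\qquad\beta(e+\tilde sn),\qquad\mu'(S,C),
 \qquad w(1,s_j).
\]
This is their angular order in row $(2,2)$. In the other two rows the third and
fourth masses are exchanged. A run without the floor mass also omits the last
mass, so its total mass is less than $1.36\mu+\mu'<1$. With the sign of the
second coordinate changed, the runs containing the floor mass sum to $(0,Y)$ or
to one of
\begin{align*}
 z_1&=\bigl(\beta(sS-C),\ Y+\beta(S+sC)\bigr),\\
 z_2&=(\mu S,\ Y+\mu C)\ \text{ in row }(2,2),\qquad
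 z_2=z_1+\mu'(S,-C)\ \text{ otherwise},\\
 z_3&=\bigl((\mu+\mu')S,\ Y+(\mu-\mu')C\bigr),\\
 z_4&=z_3+w(1,-s_j).
\end{align*}
Substituting all choices of $s,\tilde s$ and $(Y',\mu')$ gives these upper bounds.
\[
\begin{array}{c|cccc}
 (i,j)&\|z_1\|^2&\|z_2\|^2&\|z_3\|^2&\|z_4\|^2\\ \hline
 (1,1)&0.9931&0.9995&0.9740&0.9999\\
 (1,2)&0.9989&0.9996&0.9749&0.9960\\
 (2,2)&0.9994&0.9789&0.99994&0.99995
\end{array}
\]
At the left end, $z_1,z_2,z_3$ have the same form with the two flanks exchanged.
The sum of all left masses is the negative of the sum of all right masses. So
every state has norm less than one, and Lemma~\ref{lem:ledger} applies.
\end{proof}

\subsection{An outer end}

\begin{proposition}\label{prop:tall}
Suppose that $H\ge0.3$, that $j=1$, and that the right end is $1$-outer. If
$i=2$, suppose also that the left end is $2$-inner. Then $\ell(X)>1$.
\end{proposition}

\begin{proof}
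Let $\nu=a+1.48-s_i>0$. Add to the main violation the identity
$\nu h(0,1)+\nu h(0,-1)=\nu H$, with the upward mass at $P$. The support sum
exceeds $c_i+c_1+0.3\nu>1.5$. Divide the floor mass into $1.48$ at $F$ and $2a$
at $G$. The right runs that occur sum to $(1,\pm a)$. The left runs sum to
$(0,-1.48)$, to $(-1,s_i-1.48)$ or, when $i=1$, to $(-1,a)$. All these vectors
have norm less than $1.5$.
\end{proof}

For lower polygons we also try placements with the floor of $\Pi$ above $X$.
Note that $(2c_1)^2>1.1355$.

\begin{proposition}\label{prop:low}
If $H<0.3$ and some end is $1$-outer, then $\ell(X)>1$.
\end{proposition}

\begin{proof}
Suppose that $\ell(X)\le1$. The main violation has type $(1,1)$. For
$0\le t\le0.06$, the width of $X$ in the direction of $(t,1)$ is at most
$H+t<3/8$. Lemma~\ref{lem:violation} therefore gives
\begin{equation}\label{eq:upper}
 h(-1-at,\,t-a)+h(1-at,\,-t-a)+2a\,h(t,1)>2c_1 .
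\end{equation}
Give \eqref{eq:upper} a weight $\mu\in[0,1]$ and the main violation the weight
$1-\mu$. The support sum exceeds $2c_1$. We obtain a contradiction if all states
have squared norm at most $1.135$.

Suppose first that both ends are $1$-outer. Take $t=0$ and $\mu=1/3$, put the
upward mass at $P$, and divide the floor mass equally. The right masses are
$(0,-2a/3)$, $(1,-a)/3$ and $2(1,a)/3$. The runs that occur sum to one of the
last two vectors or to $(1,\pm a/3)$. Their squared norms are at most
$1+a^2/9<1.133$. The left end is symmetric.

Now suppose, by symmetry, that the left end is $1$-inner and the right end is
$1$-outer. Apply Lemma~\ref{lem:order} at $G$, which is not the last vertex. The
endpoint that moves is the floor normal. The other endpoint has direction
$(t_0,1)$ with $0\le t_0\le1/a$, because it lies between $(0,1)$ and $(1,a)$. It
is a normal at a vertex $V$ after $G$.

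Let $t=\min\{t_0,0.06\}$. Then $(t,1)$ is a normal at a vertex $U$ before $G$.
We may take $U$ no earlier than $P$: for $t>0$ this follows from
$I_{k-1}\subset N_1$, and for $t=0$ we take $U=P$. Put the mass $b(t,1)$ at $U$
and the remainder $b'(t,1)$ at $V$, where $b'=2a\mu-b$. This is allowed if
$t=t_0$ or $b'=0$. Put floor mass $m$ at $F$ and the remainder at $G$.

Apart from single masses of norm less than one, the possible states are
\begin{align*}
 p_1&=(0,m)+\mu(1+at,\,a-t),& q_1&=(1-\mu)(1,a),\\
 p_2&=p_1+(1-\mu)(1,-a),& q_2&=q_1+b'(t,1),\\
 p_3&=p_2-b(t,1),& q_3&=q_1+\mu(1-at,\,-t-a),\\
 && q_4&=q_3+b'(t,1).
\end{align*}
Those on the left occur before $G$, and those on the right after $G$. Consider
the following three choices.
\[
\begin{array}{cccc|c}
 t&\mu&b&m&\text{bound for all squared norms}\\ \hline
 0&0.4575&1.6\mu&0.459&1.1340\\
 0.06&0.42&1.6\mu&0.476&1.1322\\
 0.06&0.302&2a\mu&0.698&1.1331
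\end{array}
\]
The last row has $b'=0$ and settles the case $t_0\ge0.06$. When $b=1.6\mu$, every
state is an affine function of $(\mu,\mu t,m)$. Convex combinations of the first
two rows in these three variables realize every $t\in[0,0.06]$. The bound holds
for them by convexity of the norm. This settles the case $t_0\le0.06$.
\end{proof}

\subsection{The covering theorem}

\begin{theorem}[Pentagonal cover]\label{thm:pentagon}
Every planar arc of length one can be moved into $\Pi$ by a translation and a
rotation. Consequently
\[
 M^+\le M^+_{\rm conv}\le\area(\Pi)=0.253874\ldots<0.253875 .
\]
\end{theorem}

\begin{proof}
Suppose that a polygon $X$ with $\ell(X)\le1$ has no congruent copy in $\Pi$. The
index $2$ occurs in the main violation only if $H>3/8$, and then both ends are
$2$-inner by Lemma~\ref{lem:inner}. By Proposition~\ref{prop:inner}, some end
must therefore carry the index $1$ and be $1$-outer. Up to symmetry,
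Proposition~\ref{prop:tall} excludes this when $H\ge0.3$, and
Proposition~\ref{prop:low} excludes it when $H<0.3$.

By Lemma~\ref{lem:reduce}(b), $\Pi$ contains a congruent copy of every unit arc.
If the congruence reverses orientation, compose it with the reflection of $\Pi$
in its axis. Finally,
\[
 \area(\Pi)=0.375\,(0.5328+0.12255)+\frac{0.12255^2}{1.85}=0.253874\ldots .
 \qedhere
\]
\end{proof}

\section{Verification and conclusion}

The only results quoted without proof are the scaling principle and the support
criterion \eqref{eq:Phi}. The numerical statements in
Sections~\ref{sec:wedges}--\ref{sec:triangles} are bounds for explicit
elementary functions. The parameters in Section~\ref{sec:pentagon} are exact
rationals, so its tables can be checked by rational arithmetic from the displayed
formulas. No formalization is claimed.

Theorem~\ref{thm:bellman} replaces Deng's lower bound by the exact value on an
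interval of triangles, and Corollary~\ref{cor:iso} gives the best area obtainable
from an isosceles triangle with apex angle at most $60\dg$. Together with
Keller's lower bound, Theorem~\ref{thm:pentagon} gives
\[
 0.239\le M^+_{\rm conv}<0.253875 .
\]
We do not claim that $\Pi$ is optimal. Nor have we decided whether
$M_{\rm conv}<M^+_{\rm conv}$, that is, whether allowing reflections lowers the
least area.

\end{document}
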